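\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\xx}{\bm{x}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\leb}{\bm{L}}
\newcommand{\unc}{\bm{k}}
\newcommand{\sq}{\bm{\lambda}}
\newcommand{\fss}{\bm{\psi}}
\newcommand{\usdf}{\bm{\varphi_u}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title[The growth of the greedy Lebesgue constants]
{An elementary proof of the sharp Lebesgue-type estimate in greedy approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albiac, Ansorena and Bern\'a proved that the Lebesgue constants of the
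thresholding greedy algorithm, for any basis of a quasi-Banach space, are
comparable to the maximum of its unconditionality and squeeze symmetry
parameters. We give a short proof of this theorem from the definitions and
the quasi-triangle inequality. The lower estimate, which is the delicate one,
comes from subtracting two greedy residuals and counting coefficients. It
needs neither convexity nor any control of signs.
\end{abstract}

\maketitle

\section{Introduction and background}\noindent
Let $\XX$ be a real or complex quasi-Banach space with modulus of concavity
$\kappa\ge1$, so that
\[
\norm{f+g}\le\kappa(\norm{f}+\norm{g}),\quad f,g\in\XX.
\]
By a \emph{basis} of $\XX$ we mean a bounded sequence
$\XB=(\xx_n)_{n=1}^\infty$ that has dense linear span and a bounded sequence
$(\xx_n^*)_{n=1}^\infty$ of biorthogonal functionals. The \emph{coefficients}
$\xx_n^*(f)$ of each $f\in\XX$ then tend to zero. For $A\subseteq\NN$ finite
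we write
\[
S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n,
\]
and we call $A$ a \emph{greedy set} of $f$ if $|\xx_n^*(f)|\ge|\xx_j^*(f)|$
whenever $n\in A$ and $j\notin A$.

The \emph{thresholding greedy algorithm} of Konyagin and Temlyakov \cite{KT}
assigns to $f$ the vector $\GG_m(f)=S_A(f)$, where $A$ is the greedy set of
cardinality $m$ obtained by breaking ties in favour of smaller indices. Let
$\Sigma_m$ be the set of linear combinations of at most $m$ vectors of $\XB$.
The \emph{$m$th Lebesgue constant} $\leb_m$ is the least constant such that
\begin{equation}\label{eq:leb}
\norm{f-\GG_m(f)}\le\leb_m\norm{f-z},\quad f\in\XX,\ z\in\Sigma_m.
\end{equation}

\subsection{Unconditionality and squeeze symmetry parameters}
The Lebesgue constants are bounded exactly when the basis is unconditional
and democratic \cite{KT}. Their growth was described through implicit
quantities by Oswald \cite{Oswald}. For quasi-greedy bases, Garrig\'os,
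Hern\'andez and Oikhberg \cite{GHO} determined it in terms of the democracy
parameters and the \emph{unconditionality parameters}
\[
\unc_m=\sup_{|A|=m}\norm{S_A},\quad m\in\NN.
\]
Further estimates for general bases are in \cite{BBG}. Temlyakov had asked in
2011 for natural parameters which, combined linearly with $\unc_m$, give the
order of $\leb_m$ for every basis. Albiac, Ansorena and Bern\'a \cite{AAB}
answered this question by means of the following ones.

Let $\EE$ be the set of scalars of modulus one. For $A\subseteq\NN$ finite
and $\varepsilon\in\EE^A$ put
$\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\xx_n$. The \emph{$m$th
squeeze symmetry parameter} $\sq_m$ is the least constant such that
\begin{equation}\label{eq:sq}
t\norm{\Ind_{\varepsilon,A}}\le\sq_m\norm{f}
\end{equation}
whenever $|A|\le m$, $\varepsilon\in\EE^A$, $t\ge0$, and $f\in\XX$ has at
least $|A|$ coefficients of modulus at least $t$. This is the form given in
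\cite[Lemma 1.4]{AAB} and used in the proof of the main theorem of that
paper (see also Section~\ref{sect:example}).

\subsection{Towards a simpler proof}
The obstacle to bounding $\sq_m$ by $\leb_m$ is that the set $A$ in
\eqref{eq:sq} may meet the support of $f$, and even the set $B$ that carries
its large coefficients. The proof in \cite[\S3]{AAB} treats $A\setminus B$
with a perturbation whose signs are matched to those of $f$. It treats $B$
with the unconditionality parameters and a $p$-convexity result from
\cite{AABW}. It then recovers arbitrary signs by splitting scalars into two
or four parts, according to the field. Beforehand, the space is given a
$p$-norm, and \eqref{eq:leb} is extended to all greedy sets of cardinality at
most $m$.

We replace these steps with one observation. Suppose that $f$ has at least
$|E|$ large coefficients outside a set $E$. Overwrite $f$ on $E$, once with
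$\Ind_{\varepsilon,E}$ and once with $-\Ind_{\varepsilon,E}$. The algorithm
selects the same $|E|$ terms both times, so the two residuals differ by
$2\,\Ind_{\varepsilon,E}$. If $f$ has $k$ large coefficients, this applies to
\emph{every} set $E$ with $|E|\le k/2$, wherever it lies. So it is enough to
cut $A$ into three pieces.

The ingredients have precedents. Comparing two vectors $r\pm y$ and padding a
set up to a given cardinality are standard devices (see \cite[\S7]{AAB} and
\cite[\S3]{BBGHO}). Cutting sets to pass from disjoint to overlapping
configurations has been used for Schauder bases, with constants that depend
on the basis constant; see \cite[Theorem 5.2]{BBGHO}. The closest result is
due to Berasategui, Bern\'a, Chu and Garc\'ia \cite[\S5]{BBCG}. They show
that, for Schauder bases, $\sq_m$ is comparable to its variant in which $A$
misses the support of $f$, and that this fails for general bases. It matters,
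therefore, that the set $E$ above may meet the support of $f$.

\subsection{Organization of the article}
Section~\ref{sect:term} records two elementary inequalities. In
Section~\ref{sect:main} we prove the theorem of Albiac, Ansorena and Bern\'a
in the following explicit form. The proof relies on no outside result.

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{AAB}}]\label{thm:main}
Let $\XB$ be a basis of a real or complex quasi-Banach space with modulus of
concavity $\kappa$, and let $N=\lceil2\kappa\rceil$. Then
\[
\frac{1}{5\kappa^{N+3}}\,\leb_m\le\max\{\sq_m,\unc_m\}\le3\kappa^3\,\leb_m,
\quad m\in\NN.
\]
\end{theorem}

Section~\ref{sect:example} clarifies a point in the definition of $\sq_m$ and
plays no part in the proof.

\section{Terminology and notation}\label{sect:term}\noindent
From now on $\XB$, $\kappa$ and $N$ are as in Theorem~\ref{thm:main}, and
$m\in\NN$ is fixed. We write $\Ind_A=\sum_{n\in A}\xx_n$. Iterating the
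quasi-triangle inequality gives
\begin{equation}\label{eq:sum}
\norm{f_1+\dots+f_j}\le\kappa^{j-1}(\norm{f_1}+\dots+\norm{f_j}).
\end{equation}
Clearly $\unc_m\ge1$. We also have
\begin{equation}\label{eq:proj}
\norm{S_E(f)}\le\kappa\,\unc_m\norm{f},\quad f\in\XX,\ |E|\le m.
\end{equation}
Indeed, if $|E|<m$, then $S_E(f)=S_{E\cup D}(f)-S_D(f)$ for any set $D$ of
$m-|E|$ indices outside $E$, and $\norm{S_D(f)}\to0$ as $\min D\to\infty$.

\section{Lower and upper estimates for the Lebesgue constants}
\label{sect:main}\noindent
Each estimate needs one lemma. The first is the observation described in the
introduction.

\begin{lemma}\label{lem:key}
Let $|E|\le m$, and suppose that $f\in\XX$ has at least $|E|$ coefficients of
modulus greater than $1$ at indices outside $E$. Then
\[
\norm{\Ind_{\varepsilon,E}}\le\kappa\,\leb_m\norm{f},
\quad\varepsilon\in\EE^E.
\]
\end{lemma}

\begin{proof}
Let $B$ consist of $|E|$ such indices, and let $D$ be any set of $m-|E|$
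indices outside $B\cup E$. Put
\[
y=\Ind_{\varepsilon,E},\qquad h=f-S_{E\cup D}(f)+2\,\Ind_D.
\]
The coefficients of $h$ vanish on $E$, so $h$, $h+y$ and $h-y$ have the same
coefficients of modulus greater than $1$, at the same indices. There are at
least $|B\cup D|=m$ of these, whence $\GG_m(h\pm y)=\GG_m(h)$. Since
$|E\cup D|=m$, we have $(h\pm y)-f\in\Sigma_m$, and \eqref{eq:leb} yields
\[
\norm{h-\GG_m(h)\pm y}\le\leb_m\norm{f}.
\]
These two vectors differ by $2y$, so $2\norm{y}\le2\kappa\,\leb_m\norm{f}$.
\end{proof}

The second lemma is needed only for the upper estimate, and it is well known.
In a Banach space it follows from convexity, and in a $p$-Banach space from
\cite[Corollary 2.3]{AABW}. A standard absorption argument proves it without
renorming.

\begin{lemma}\label{lem:cube}
Let $E\subseteq\NN$ be finite and
$M=\sup_{\varepsilon\in\EE^E}\norm{\Ind_{\varepsilon,E}}$. If $|a_n|\le t$
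for all $n\in E$, then $\norm{\sum_{n\in E}a_n\xx_n}\le2\kappa^NtM$.
\end{lemma}

\begin{proof}
We may assume that $t=1$. Let $Q=\{\sum_{n\in E}a_n\xx_n\colon|a_n|\le1\}$
and $K=\sup_{y\in Q}\norm{y}$, which is finite by \eqref{eq:sum}. If
$|a|\le1$, then $N|a|$ is within distance $1$ of a sum of $N$ terms $\pm1$,
so $Na$ is within distance $1$ of a sum of $N$ elements of $\EE$. Hence, for
each $y\in Q$, the vector $Ny$ is the sum of $N$ vectors of the form
$\Ind_{\varepsilon,E}$ and one vector of $Q$. Therefore
\[
NK\le\kappa(\kappa^{N-1}NM+K)\le N\kappa^NM+NK/2,
\]
and so $K\le2\kappa^NM$.
\end{proof}

The new part of the next proof is Step~2. Step~1 is the usual argument (see
\cite{GHO}), and Step~3 follows the scheme of \cite{KT} in the way that
\cite{AAB} does.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: $\unc_m\le2\kappa\,\leb_m$.} Let $f\in\XX$ and $|A|=m$. For $s$
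large, $u=f+s\Ind_A$ satisfies $u-\GG_m(u)=f-S_A(f)$. Thus
$\norm{f-S_A(f)}\le\leb_m\norm{f}$ by \eqref{eq:leb}. Taking $f=\xx_n$ with
$n\notin A$ shows that $\leb_m\ge1$. Hence
$\unc_m\le\kappa(1+\leb_m)\le2\kappa\,\leb_m$.

\smallskip
\emph{Step 2: $\sq_m\le3\kappa^3\leb_m$.} Let $1\le k=|A|\le m$ and
$\varepsilon\in\EE^A$. It suffices to prove that
\begin{equation}\label{eq:goal}
\norm{\Ind_{\varepsilon,A}}\le3\kappa^3\leb_m\norm{f}
\end{equation}
when $f$ has at least $k$ coefficients of modulus greater than $1$. Indeed,
for $f$ and $t>0$ as in \eqref{eq:sq}, we then apply \eqref{eq:goal} to $f/s$
with $0<s<t$ and let $s\to t$.

If $k\ge2$, then $k\le3\lfloor k/2\rfloor$, so we can partition $A$ into
three possibly empty sets of cardinality at most $k/2$. Outside each such set
$E$, the vector $f$ has at least $k-|E|\ge|E|$ coefficients of modulus
greater than $1$. Lemma~\ref{lem:key} and \eqref{eq:sum} give
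\eqref{eq:goal}.

If $A=\{n\}$, then either Lemma~\ref{lem:key} applies to $A$, or
$|\xx_n^*(f)|>1$. In the latter case, \eqref{eq:proj} and Step~1 give
$\norm{\xx_n}\le\norm{S_A(f)}\le2\kappa^2\leb_m\norm{f}$.

\smallskip
\emph{Step 3: $\leb_m\le5\kappa^{N+3}\max\{\sq_m,\unc_m\}$.} Let $A$ be a
greedy set of $f$, and let $z=\sum_{n\in B}b_n\xx_n$ with $|B|=|A|\le m$. Put
$g=f-z$ and $E=B\setminus A$. Since $z-S_A(z)=S_E(z)$,
\[
f-S_A(f)=g-S_A(g)-S_E(g)+S_E(f).
\]
Let $t=\max_{n\notin A}|\xx_n^*(f)|$. At the $|E|$ indices of $A\setminus B$
the coefficients of $g$ equal those of $f$, so they have modulus at least
$t$. By Lemma~\ref{lem:cube} and \eqref{eq:sq},
\[
\norm{S_E(f)}\le2\kappa^Nt\sup_{\varepsilon\in\EE^E}
\norm{\Ind_{\varepsilon,E}}\le2\kappa^N\sq_m\norm{g}.
\]
Using \eqref{eq:sum} and \eqref{eq:proj}, we conclude that
\begin{align*}
\norm{f-S_A(f)}
&\le\kappa^3(1+2\kappa\,\unc_m+2\kappa^N\sq_m)\norm{g}\\
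&\le5\kappa^{N+3}\max\{\sq_m,\unc_m\}\norm{f-z}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Steps 1 and 2 use only the operator $\GG_m$, while Step~3 allows any greedy
set of cardinality at most $m$. So Theorem~\ref{thm:main} holds with the same
constants if $\leb_m$ is defined through all such greedy sets, as in
\cite{BBCG}.
\end{remark}

\section{An example}\label{sect:example}\noindent
Let $a_k(f)$ be the $k$th largest modulus of a coefficient of $f$, and put
\[
\fss_k=\sup_{f\ne0}\frac{a_k(f)}{\norm{f}},\qquad
\usdf(k)=\sup\{\norm{\Ind_{\varepsilon,A}}\colon|A|\le k,\
\varepsilon\in\EE^A\}.
\]
Since $(\fss_k)_{k=1}^\infty$ is non-increasing, \eqref{eq:sq} says that
\[
\sq_m=\max_{1\le k\le m}\fss_k\,\usdf(k).
\]
The arXiv version of \cite{AAB} first displays $\sq_m$ as the single product
$\fss_m\usdf(m)$, and then works with \eqref{eq:sq}. The maximum is needed,
as the following example shows.

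Choose pairwise disjoint sets $I_j$ of even positive integers with
$|I_j|=4^{j^2}$, $j\in\NN$. Let $\XX$ be the completion of the finitely
supported sequences under the norm
\[
\norm{f}=\max\Big\{\norm{f}_2,\ \sup_j\,j\,2^{-j^2}\sum_{n\in I_j}|f_n|\Big\}.
\]
The unit vectors form a normalized basis with $\unc_m=1$ for all $m$. We have
$\fss_m=m^{-1/2}$, because $m^{1/2}a_m(f)\le\norm{f}_2\le\norm{f}$, with
equalities for the indicator of a set of $m$ odd integers. Moreover,
\[
\usdf(m)=\max\Big\{m^{1/2},\ \sup_j\,j\,2^{-j^2}\min\{m,4^{j^2}\}\Big\}.
\]
Hence
\[
\fss_{4^s}\,\usdf(4^s)=\max\Big\{1,\ \sup_j\,j\,2^{-|s-j^2|}\Big\},
\quad s\in\NN.
\]
Fix $i\in\NN$. This quantity is at least $i$ when $s=i^2$. It equals $1$ when
$s=i^2+i$, since then $|s-j^2|\ge j$ for all $j$. For $m=4^{i^2+i}$ we thus
have $\max\{\fss_m\usdf(m),\unc_m\}=1$, whereas $\leb_m\ge\sq_m/3\ge i/3$ by
Theorem~\ref{thm:main}.

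\end{document}
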